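# Trapping and Oscillation of Solitary Waves Coupled to a Long-Wave Mode

Claude

*Autonomous unpublished manuscript*

## Abstract

Weakly dissipative solitons coupled to a damped, diffusing long-wave mode are studied within Riecke's extended Ginzburg-Landau equations for binary-liquid convection. The known soliton equations for this model apply only to fast, steady pulses and diverge as the velocity goes to zero. Here they are replaced by equations that hold at every velocity and retain the memory of the long-wave mode. They cover its effect both on the frequency and on the growth rate. For sufficiently weak dissipation, each nondegenerate steady solution of the new equations is proved to give an exact pulse, whose nonlinear stability is governed by a 2×2 determinant. Two phenomena previously seen in simulations are then established. For a slow, weakly coupled mode, both mechanisms produce a stable trapped pulse that coexists with a stable fast pulse. In an explicit parameter range, a pulse at rest undergoes a Hopf bifurcation to pulses with oscillating velocity.

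## I. Introduction

Localized waves in a homogeneous dissipative medium select their own amplitude and velocity. A well-studied example is the pulse of traveling convection rolls in a binary liquid. It drifts far more slowly than the linear group velocity and can even move backward [1].

For strong dispersion such a pulse can be viewed as a perturbed soliton of the nonlinear Schrödinger equation [2,3]. Within the complex Ginzburg-Landau equation this explains the localization but not the slow drift. Simulations of the fluid equations traced the slow drift to a large-scale redistribution of concentration [4]. Riecke incorporated this effect by coupling the wave amplitude to a long-wave mode [5].

The soliton analysis of that model [6] is the starting point of this paper. It identified two ways in which the mode slows a pulse. One acts through the local frequency and appears at first order. The other acts through the local growth rate and appears at second order. In both cases the concentration field was expanded in inverse powers of the pulse velocity $V$. As noted in [6], the resulting equations are singular at $V=0$, apply only to steady pulses, and do not reach the turning points of the hysteresis loop. The trapped pulses and their velocity oscillations were found numerically.

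Related work on the model concerns bound pairs of fronts [7,8] and instabilities of extended waves [9]. Rigorous stability results are available for perturbed solitons without the long-wave mode [10], and for pulses of a real Ginzburg-Landau equation coupled to a slow diffusive field [11]. I know of no treatment of the soliton problem of [6] at small velocity, nor of a stability proof for its pulses.

The present paper supplies both. The dispersive velocity law is obtained in closed form. The second-order problem is reduced to quadratures by integrating the continuity equation for the wave intensity, which avoids computing the correction to the soliton profile. The resulting equations are then used to prove hysteretic trapping and an oscillatory instability.

Sec. II introduces the model, and Sec. III evaluates the concentration mode. The soliton equations and the theorem on their validity are given in Sec. IV. They are applied in Sec. V. Two appendices contain the proof of that theorem and the calculation behind the oscillatory instability.

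## II. The Extended Ginzburg-Landau Equations

Near the Schrödinger limit, the wave amplitude $A$ and the real concentration mode $C$ satisfy [5,6]

$$
\partial_tA+s\partial_xA=\tfrac i2\partial_x^2A+i|A|^2A+\epsilon R,\qquad
R=d\,\partial_x^2A+\big(a+c|A|^2+p|A|^4+fC\big)A, \tag{1}
$$

$$
\partial_tC=\delta\partial_x^2C-\alpha C+(h_1+h_2\partial_x)|A|^2 . \tag{2}
$$

All coefficients are real except $f=f_r+if_i$. Throughout, $d,\alpha,\delta>0$, and $a<0$ so that the conductive state is stable. The nonlinear gradient terms and the imaginary quintic coefficient allowed in [6] are omitted. The slow time is $T=\epsilon t$.

The two mechanisms correspond to two scalings.

- **Scaling I.** All coefficients are fixed as $\epsilon\to0$.
- **Scaling II.** The coefficients $s,\alpha,\delta,h_1,h_2,f_i$ each carry a factor $\epsilon$, and the pulse velocity is $\epsilon V$. The symbols then denote the rescaled quantities.

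In scaling II the concentration mode evolves as slowly as the soliton does. The second-order calculation of [6] is its special case $f_i=h_1=0$ with $\alpha,\delta\ll|V|$.

A *pulse* is a solution with profile in $H^2(\mathbb R)$ that is steady up to uniform translation and phase rotation. It is called *stable* if every solution starting sufficiently close to it in $H^1$ converges exponentially to a shifted and phase-rotated copy.

## III. The Concentration Mode at Arbitrary Velocity

For a soliton of amplitude $\lambda>0$, write

$$
Q=\lambda\,\mathrm{sech}\,\lambda x,\quad \rho=Q^2,\quad y=\tanh\lambda x,\quad N=2\lambda,\quad \langle F\rangle=\frac1N\int\rho F\,dx .
$$

The Fourier transform of $\rho$ is $\hat\rho=\pi k/\sinh(\pi k/2\lambda)$. In a frame moving with velocity $V$, the steady solution of (2) is

$$
\hat C=\frac{(h_1+ih_2k)\hat\rho}{b-iVk},\qquad b=\alpha+\delta k^2 . \tag{3}
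$$

The first-order theory needs only the averages $\langle C\rangle$ and $\langle C'\rangle$. As in [6], let $k_{1,2}=(\sqrt{V^2+4\alpha\delta}\pm V)/2\delta$. Partial fractions give

$$
\delta(k_1+k_2)\,C=(h_1-h_2k_1)(k_1+\partial_x)^{-1}\rho+(h_1+h_2k_2)(k_2-\partial_x)^{-1}\rho .
$$

Binet's formula for the digamma function $\psi$ [12], differentiated once and integrated by parts, reads

$$
\psi'(\zeta)=\frac1\zeta+\frac1{2\zeta^2}+\frac\pi\zeta\int_0^\infty\frac{t^2\,dt}{(t^2+\zeta^2)\sinh^2\pi t}.
$$

By Parseval's identity, with $\zeta=z/2\lambda$,

$$
Y(z)\equiv\langle(z\pm\partial_x)^{-1}\rho\rangle=\frac1{2\pi N}\int\frac{z\hat\rho^2\,dk}{z^2+k^2}=\lambda\big[2\zeta^2\psi'(\zeta)-2\zeta-1\big]. \tag{4}
$$

Since $\langle\rho\rangle=2\lambda^2/3$, one obtains

$$
\langle C\rangle=\frac{(h_1-h_2k_1)Y(k_1)+(h_1+h_2k_2)Y(k_2)}{\delta(k_1+k_2)}, \tag{5}
$$

$$
\langle C'\rangle=\frac{(h_1-h_2k_1)\big[\tfrac23\lambda^2-k_1Y(k_1)\big]-(h_1+h_2k_2)\big[\tfrac23\lambda^2-k_2Y(k_2)\big]}{\delta(k_1+k_2)} . \tag{6}
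$$

Both expressions are analytic in $V$ on the whole real axis.

## IV. The Soliton Equations

### A. Balance Laws

Let $B$ be the amplitude in a frame that moves with velocity $V(t)$ and rotates with frequency $\omega(t)$. In unscaled variables,

$$
B_t=(V-s)B'-i\omega B+\tfrac i2B''+i|B|^2B+\epsilon R, \tag{7}
$$

$$
C_t=\delta C''+VC'-\alpha C+(h_1+h_2\partial_x)|B|^2 . \tag{8}
$$

Define $(F,G)=\mathrm{Re}\int\bar FG\,dx$. The terms on the right of (7) that do not contain $\epsilon$ are orthogonal to both $B$ and $iB'$, for any $B$. Every solution therefore satisfies the usual balances of intensity and momentum,

$$
(B,R-B_T)=0,\qquad (iB',R-B_T)=0 . \tag{9}
$$

These exact relations serve as the solvability conditions. It is convenient to set

$$
\gamma(\lambda)=a+\tfrac13(2c-d)\lambda^2+\tfrac8{15}p\lambda^4,\qquad \beta=\tfrac43d\lambda^2 .
$$

### B. First Order: Coupling to the Frequency

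In scaling I the limit $\epsilon\to0$ gives $B=Qe^{iqx}$, with $V=s+q$, $\omega=(\lambda^2+q^2)/2$, and $C$ given by (3). Conditions (9) become

$$
\lambda_T=2\lambda\big[\gamma(\lambda)-dq^2+f_r\langle C\rangle\big],\qquad q_T=-\beta q+f_i\langle C'\rangle . \tag{10}
$$

With (5) and (6) this is an explicit planar system. Steady pulses obey

$$
s=V-\frac{3f_i}{4d\lambda^2}\langle C'\rangle . \tag{11}
$$

For large $|V|$, (11) becomes

$$
s=V+\frac{f_ih_1}{2d}\Big(\frac1V-\frac{3\alpha\,\mathrm{sgn}V}{2\lambda V^2}\Big)+\frac{f_ih_2}{dV^2}\Big(\frac\alpha2+\frac25\lambda^2\delta\Big)+O(V^{-3}),
$$

which is the first-order law of [6].

### C. Second Order: Coupling to the Growth Rate

In scaling II, put $B=U+i\epsilon W$ with $U,W$ real, and let $G=a+c|B|^2+p|B|^4+f_rC$. Then $R=R_r+i\epsilon R_i$, where

$$
R_r=dU''+GU-\epsilon^2f_iCW,\qquad R_i=dW''+GW+f_iCU .
$$

The imaginary and real parts of (7) and the momentum balance read, without approximation,

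$$
\tfrac12U''-\omega U+U^3=\epsilon^2\big[W_T-(V-s)W'-UW^2-R_i\big], \tag{12a}
$$

$$
U_T=(V-s)U'-\tfrac12W''+(\omega-|B|^2)W+R_r, \tag{12b}
$$

$$
(U',R_i-W_T)=(W',R_r-U_T). \tag{12c}
$$

Equation (8) keeps its form, with $T$ in place of $t$.

At $\epsilon=0$, (12a) gives $U=Q$ and $\omega=\lambda^2/2$. Write $W=Q\theta$ and

$$
g=a+d\lambda^2+(c-2d)\rho+p\rho^2+f_rC,\qquad \langle g\rangle=\gamma+f_r\langle C\rangle .
$$

Using $(W',Q'')=\int\theta'(QQ''-\frac12Q'^2)\,dx$ and $QQ''-Q'^2=-\rho^2$, equations (12b,c) become

$$
\rho_T+(s-V)\rho'+(\rho\theta')'=2g\rho, \tag{13}
$$

$$
(Nq)_T=N\big[2\langle\theta'(g-d\rho)\rangle+f_i\langle C'\rangle\big],\qquad q\equiv\langle\theta'\rangle . \tag{14}
$$

Because $\rho_T=(\lambda_T/\lambda)[\rho+(x\rho)']$, the continuity equation (13) can be integrated for any $C$. It gives $\lambda_T=2\lambda\langle g\rangle$ and

$$
\theta'=V-s-2\langle g\rangle x+\frac J\rho,\qquad J=2\int_{-\infty}^x(g-\langle g\rangle)\rho\,dx . \tag{15}
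$$

Averaging (15) yields $q=V-s-2f_r\langle xC\rangle$. Inserting (15) into (14), and using $\rho=\lambda y'$, gives

$$
q_T=-\beta(V-s)+4d\lambda f_r\langle yC\rangle-4f_r\langle g\rangle\langle xC\rangle+\frac1{2N}\int\frac{J^2\rho'}{\rho^2}dx+f_i\langle C'\rangle .
$$

To evaluate the integral, split $J=J_0+f_rJ_C$, where

$$
J_0=\frac{2y\rho}\lambda\Big[\frac{(c-2d)\lambda^2}3+\frac{p\lambda^4}{15}(7-3y^2)\Big],\qquad J_C=2\int_{-\infty}^x(C-\langle C\rangle)\rho\,dx .
$$

The term in $J_0^2$ vanishes by parity. For the cross term, introduce $\sigma=c/d-2$ and $\tau=-2p\lambda^2/5d$. Then $J_0\rho'/\rho^2=-4Z'$, with

$$
Z=\tfrac16d\lambda\big[2\sigma(\lambda x-y)-\tau(4\lambda x-4y+y^3)\big].
$$

One integration by parts turns the cross term into $8f_r\langle ZC\rangle$. Define

$$
m=\frac1\lambda\big[3y+2\sigma(\lambda x-y)-\tau(4\lambda x-4y+y^3)\big],\qquad \mathcal Q(C)=\frac1{2N}\int\frac{J_C^2\rho'}{\rho^2}dx .
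$$

The soliton equations are then

$$
\lambda_T=2\lambda\big[\gamma+f_r\langle C\rangle\big],\qquad V=s+q+2f_r\langle xC\rangle, \tag{16a}
$$

$$
q_T=-\beta\big[V-s-f_r\langle mC\rangle\big]-4f_r\langle g\rangle\langle xC\rangle+f_r^2\mathcal Q(C)+f_i\langle C'\rangle, \tag{16b}
$$

$$
C_T=\delta C''+VC'-\alpha C+(h_1+h_2\partial_x)\rho . \tag{16c}
$$

No assumption has been made about the velocity or the coupling strength. For steady pulses $\langle g\rangle=0$, $C$ is given by (3), and

$$
s=V-f_r\langle mC\rangle-\beta^{-1}\big[f_r^2\mathcal Q(C)+f_i\langle C'\rangle\big]. \tag{17}
$$

As a check, take $f_i=h_1=0$ and large $|V|$. Near the pulse, the odd part of $C$ is $h_2(\delta\rho'-\alpha\lambda y)/V^2$ to leading order, and $\mathcal Q=O(V^{-3})$. Hence

$$
s=V+\frac{f_rh_2}{dV^2}\Big[\alpha\Big(\frac{c+d}3+\frac{26p\lambda^2}{75}\Big)+\delta\lambda^2\Big(\frac{2(c+4d)}{15}+\frac{16p\lambda^2}{105}\Big)\Big]+O(V^{-3}).
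$$

After use of $\gamma=O(1/V)$, this agrees with the second-order law of [6].

### D. Existence and Stability of Pulses

Each steady solution of the soliton equations has a characteristic function $\Delta(\nu)$. In scaling I it is the characteristic polynomial of the Jacobian of (10).

In scaling II, perturb $\lambda$ and $V$ by $le^{\nu T}$ and $ve^{\nu T}$. By (16c), the perturbation of $C$ has the profile

$$
\tilde C=(\nu+\alpha-\delta\partial_x^2-V\partial_x)^{-1}\big[vC'+l(h_1+h_2\partial_x)\partial_\lambda\rho\big]. \tag{18}
$$

The linearized equations for $\lambda$ and $q$ then form a 2×2 system for $(l,v)$. Its determinant is $\Delta(\nu)$, which is analytic for $\mathrm{Re}\,\nu>-\alpha$.

**Theorem 1.** *In either scaling, consider a steady solution of the soliton equations with $\Delta(0)\ne0$. For all sufficiently small $\epsilon>0$, equations (1,2) have a pulse whose profile and velocity tend to those of this solution as $\epsilon\to0$.*

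*(a) The pulse is stable if $\Delta$ has no zero with $\mathrm{Re}\,\nu\ge0$. It is unstable if $\Delta$ has a zero with $\mathrm{Re}\,\nu>0$.*

*(b) Let the coefficients other than $d$ and $\delta$ depend smoothly on a parameter. Suppose a simple pair of zeros crosses the imaginary axis transversally at $\pm i\Omega\neq0$, with no other zero on the axis. Then the pulse undergoes a Hopf bifurcation at a nearby parameter value, with frequency $\epsilon(\Omega+o(1))$. The bifurcating solutions are time-periodic up to translation and phase.*

The proof is in Appendix A. It also excludes instabilities due to radiation, which the soliton equations do not describe.

## V. Trapping and Oscillations

Assume now that the uncoupled pulse has a stable amplitude. Rescaling $A$, $x$ and $t$, which leaves $c$ and $d$ unchanged, sets this amplitude to 1. Thus

$$
\gamma(1)=0,\qquad \Gamma\equiv-2\gamma'(1)>0 .
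$$

At $\lambda=1$ these conditions give

$$
d\tau=\tfrac18(2c-d)+\tfrac3{32}\Gamma,\qquad a=\tfrac18\Gamma-\tfrac16(2c-d). \tag{19}
$$

### A. Hysteresis

To describe a slowly relaxing, weakly coupled mode, multiply $s,V,\alpha,\delta,h_1,h_2$ and $f$ by a further small factor $\kappa$. This leaves (3) unchanged. The amplitude is $1+O(\kappa)$, but the relative change in velocity remains of order one.

The Fourier transforms of $y\rho$, $y^3\rho$ and $x\rho$ equal $-ik\hat\rho$ times

$$
\frac12,\qquad\frac{8-k^2}{24},\qquad \Lambda(k)=\frac\pi{2k}\coth\frac{\pi k}2-\frac1{k^2},
$$

respectively. As $\kappa\to0$, both (11) and (17) therefore take the form

$$
s=\mathcal S(V)\equiv V+\int K(k)\,\frac{h_1V+h_2b}{b^2+V^2k^2}\,dk, \tag{20}
$$

$$
K=\frac{k^2\hat\rho^2}{4\pi}\Big[\frac{3f_i}{4d}+f_rM\Big],\qquad M=\frac32-\sigma+\frac53\tau+\frac{\tau k^2}{24}+(2\sigma-4\tau)\Lambda .
$$

The term $f_rM$ is present only in scaling II. If $\mathcal S'(V)\ne0$, a solution of (20) persists for small $\kappa$ by the implicit function theorem.

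The function $M$ is positive whenever $2c\le7d$, that is, $\sigma\le3/2$. Indeed, (19) with $a<0<\Gamma$ implies $0<\tau<(2\sigma+3)/4$. Also $0<\Lambda\le\pi^2/12<5/6$, and $M$ is affine in $\Lambda$. At $\Lambda=0$ it exceeds $3/2-\sigma\ge0$. At $\Lambda=5/6$ it exceeds $1/4-\sigma/6\ge0$. Thus $K>0$ for $k\ne0$ in the dispersive case $f_i>0=f_r$, and also in the dissipative case $f_r>0=f_i$ with $2c\le7d$.

In scaling I the Jacobian of (10) becomes triangular as $\kappa\to0$. Its eigenvalues tend to $-\Gamma$ and $-\beta\mathcal S'(V)$.

In scaling II, put $\nu=\kappa z$ and measure $v$ in units of $\kappa$. By (18), $\tilde C=O\big((|l|+|v|)/(1+|z|)\big)$ uniformly for $\mathrm{Re}\,z\ge0$. The linearized equations become

$$
(\nu+\Gamma)l=O(\kappa)(|l|+|v|),\qquad\big[\nu+\beta D(z)+O(\kappa)\big]v=O(1+|\nu|)\,l,
$$

where

$$
D(z)=1+\int\frac{K\,(h_1+ih_2k)\,dk}{(b-iVk)(z+b-iVk)},\qquad D(0)=\mathcal S'(V),\quad D(\infty)=1 . \tag{21}
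$$

Up to a constant factor, $\Delta/(\nu+\Gamma)=\kappa z+\beta D(z)+O(\kappa)$ uniformly in the closed right half-plane. For large $|z|$ the real part of this expression exceeds $\beta/2$. For bounded $z$ it tends to $\beta D$. Hence $\Delta$ has no zero there if $D$ has none, and any zero of $D$ with $\mathrm{Re}\,z>0$ persists. In particular, $\mathcal S'(V)<0$ forces a positive real zero.

Now take $h_1=0$, $h_2>0$ and $K>0$. With $\mathcal N=[b^2+(\Omega-Vk)^2][b^2+(\Omega+Vk)^2]$, equation (21) gives

$$
\mathrm{Re}\,D(i\Omega)=1-2h_2V\int\frac{Kk^2b}{\mathcal N}dk,\qquad
\mathrm{Im}\,D(i\Omega)=h_2V\Omega\int\frac{Kk^2(3b^2+\Omega^2-V^2k^2)}{(b^2+V^2k^2)\,\mathcal N}dk .
$$

By the argument principle, $D$ has no zero with $\mathrm{Re}\,z\ge0$ if $D(i\Omega)$ avoids $(-\infty,0]$. This happens in three cases.

1. If $V\le0$, then $\mathrm{Re}\,D\ge1$.
2. If $0<V\le\sqrt{12\alpha\delta}$, then $V^2k^2\le3b^2$, so $\mathrm{Im}\,D>0$ for $\Omega>0$. It then suffices that $\mathcal S'(V)>0$.
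3. If $V>0$, then $\mathcal N\ge V^2k^2[\alpha^2+(\Omega-Vk)^2]$ for $k,\Omega\ge0$. Integration gives $\mathrm{Re}\,D\ge1-V_1^2/V^2$, where $V_1^2=4\pi h_2\sup_k(Kb)/\alpha$. This is positive for $V>V_1$.

The velocity law is now

$$
\mathcal S(V)=V+h_2I(V),\qquad I(V)=\int\frac{Kb\,dk}{b^2+V^2k^2}.
$$

The function $I$ is even, positive, decreasing in $|V|$, and $O(V^{-2})$ for large $|V|$. Each $s\le s_0\equiv h_2I(0)$ thus has exactly one solution with $V\le0$. Each $s>\mathcal S(V_1)$ has a solution with $V>V_1$. Together with Theorem 1 this proves the following.

**Theorem 2.** *Let $V$ solve (20) with $\mathcal S'(V)\ne0$. For sufficiently small $\kappa$, and then sufficiently small $\epsilon$, there is a corresponding pulse of (1,2). It is unstable if $\mathcal S'(V)<0$. In scaling I it is stable if $\mathcal S'(V)>0$.*

*Suppose in addition that $h_1=0$, $h_2>0$ and $K>0$ for $k\neq0$. Then in both scalings:*

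*(a) The pulse is stable if $V\le0$, if $V>V_1$, or if $0<V\le\sqrt{12\alpha\delta}$ and $\mathcal S'(V)>0$.*

*(b) For every $s$ with $\mathcal S(V_1)<s\le s_0$, a stable pulse with $V\le0$ coexists with a stable pulse with $V>V_1$.*

The window in (b) is wide when $h_2$ is large, because $\mathcal S(V_1)=O(h_2^{1/2})$ while $s_0\propto h_2$. The fast pulse has $V=s-O(1)$. For the slow pulse, $s\ge\vartheta s_0$ with $0<\vartheta\le1$ implies $I(V)\ge\vartheta I(0)$, which bounds $|V|$ independently of $h_2$. Over any fixed fraction of the window, the ratio of the two speeds is therefore $O(1/h_2)$, with no tuning of the group velocity.

In scaling I the onset is sharp. Two stable branches of (20) overlap exactly when $h_2\max_V(-I')>1$.

### B. Oscillations of the Trapped Pulse

At finite coupling, the amplitude and the velocity feed back on each other. Consider scaling II with $f_i=h_1=0$, without the factor $\kappa$.

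At $V=0$ the mode $C$ is odd, so $\langle C\rangle=\mathcal Q(C)=0$. There is therefore a resting solution with $\lambda=1$ at $s=-f_r\langle mC\rangle$, for any value of $\eta=f_rh_2/\alpha$. Appendix B shows that in the limit $\delta\to0$ its characteristic function is given exactly by

$$
(\nu+\alpha)^2\Delta=(\nu+\Gamma)(\nu+\beta)(\nu+\alpha)^2+\eta^2(e_2\nu^2+e_1\nu+e_0), \tag{22}
$$

where

$$
e_2=\frac{64\pi^2}{675}-\frac{32}{63}\approx0.428,\qquad e_0=\frac{32\alpha}{1575}\big[8(c-11d)-15\Gamma\big],
$$

$$
e_1\approx0.2333\,c+0.5718\,d-0.3906\,\Gamma-1.2190\,\alpha .
$$

Write the quartic as $\nu^4+a_3\nu^3+a_2\nu^2+a_1\nu+a_0$, with $a_3=\Gamma+\beta+2\alpha$. Assume

$$
c>11d+4\Gamma+9\alpha . \tag{23}
$$

Then $e_0>0$, and

$$
e_1-a_3e_2>0.233c-0.58d-0.821\Gamma-2.08\alpha>0 .
$$

All $a_j$ are thus positive for every $\eta$, and no root can pass through zero. By the Routh-Hurwitz criterion, all roots lie in the left half-plane exactly when

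$$
a_3a_2a_1-a_1^2-a_3^2a_0>0 . \tag{24}
$$

The left side of (24) is a quadratic in $\eta^2$. It is positive at $\eta=0$, and its leading coefficient $e_1(a_3e_2-e_1)$ is negative. It therefore has exactly one positive root $\eta_H^2$, and that root is simple.

At $\eta_H$ the quartic factors as $(\nu^2+\Omega^2)(\nu^2+a_3\nu+a_0/\Omega^2)$, with $\Omega^2=a_1/a_3$. The left side of (24) equals the product of the six pairwise sums of roots, so the pair $\pm i\Omega$ crosses transversally. The crossing persists for small $\delta>0$ (Appendix B), and Theorem 1 applies.

**Theorem 3.** *In scaling II, let $f_i=h_1=0$ and assume (23). Choose $s$ so that the soliton is at rest. For sufficiently small $\delta$, and then sufficiently small $\epsilon$, the corresponding pulse of (1,2) is stable for $\eta$ between $0$ and a value close to $\eta_H$. At that value it loses stability in a Hopf bifurcation to pulses with periodically varying velocity.*

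The velocity does vary. By (B1) below, a null vector with $v=0$ would also have $l=0$.

The instability is a delayed negative feedback. A pulse that moves forward enters a region of reduced growth rate and loses amplitude. For sufficiently large $c/d$, a weaker pulse is held back more strongly, and its velocity responds after a lag $1/\beta$.

The combination $c-11d$ also appeared in [6], where it determined whether a fast pulse can be accelerated. The oscillations without phase slips reported there occurred for $c/d=48$, which is consistent with this mechanism. However, $\delta/\alpha$ was not small in that simulation, so Theorem 3 does not cover it directly.

## VI. Conclusion

The restriction of the soliton theory of [6] to fast, steady pulses has been removed for both mechanisms. Equations (10) and (16) are regular at all velocities. For small $\epsilon$, their nondegenerate steady states and characteristic functions determine exact pulses of the extended Ginzburg-Landau equations and their nonlinear stability. This leads to proofs of hysteretic trapping and of velocity oscillations.

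The smallness conditions on $\epsilon$, $\kappa$ and $\delta$ are not quantitative. I have not determined whether the Hopf bifurcation is supercritical. The oscillations involving phase slips that were also seen in [6] lie outside the soliton regime.

## Appendix A: Proof of Theorem 1

The symbol $\lesssim$ denotes a bound whose constant is independent of $\epsilon$ and of the eigenvalue, locally uniformly in the coefficients. Norms without a subscript are $L^2$ norms.

### 1. Removal of the symmetries

Let $Q_*$ be the limiting soliton, including the factor $e^{iqx}$ in scaling I. As in the freezing method [13], fix position and phase by

$$
(B,Q_*')=(B,iQ_*)=0 . \tag{A1}
$$

Any state close to $Q_*$ in $H^1$ can be shifted and rotated to satisfy (A1). Differentiating (A1) in time determines $V$ and $\omega$ as smooth functions of $(B,C)\in H^1$.

For $\epsilon>0$, equations (7,8) then form a semilinear parabolic system with a sectorial linear part and a smooth nonlinearity from $H^1$ to $L^2$. Pulses are its equilibria. The following facts hold for such systems [14, Chs. 5 and 6]:

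- An equilibrium is exponentially stable if its spectrum lies in $\mathrm{Re}\,\mu<0$.
- It is unstable if the spectrum meets $\mathrm{Re}\,\mu>0$.
- A Hopf bifurcation occurs when a simple pair crosses the imaginary axis transversally and the rest of the spectrum stays off it.

In the stable case $V$ and $\omega$ converge exponentially, which gives the limiting shift and phase.

The essential spectrum is that of the constant-coefficient part. It lies strictly in the left half-plane because $a<0<\alpha$. It remains to construct the pulse and to locate the eigenvalues $\mu=\epsilon\nu$ with $\mathrm{Re}\,\mu\ge0$.

### 2. Existence, and bounded $\nu$

In scaling I, let $\Pi$ project orthogonally onto the complement of $\{Q_*,iQ_*'\}$. For $B$ near $Q_*$ and $\epsilon>0$, equation (7) is equivalent to its $\Pi$-projection together with (9).

In scaling II, let $\Pi$ project onto the complement of $Q_*'$. Given (12b), equation (12c) states that the residual of (12a) is orthogonal to $U'$. Hence (7) is equivalent to $\Pi$(12a), (12b) and (12c).

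In each case, adjoining (8) gives a system for the fields in $H^2$, subject to (A1), and for $V$ and $\omega$. This system is smooth in $\epsilon$, including at $\epsilon=0$. Let $\mathcal P_\epsilon(\nu)$ be its linearization for perturbations proportional to $e^{\nu T}$. For $\epsilon>0$ it is equivalent to the eigenvalue problem of step 1, by invertible recombinations of rows and unknowns.

Denote the perturbations of $V$ and $\omega$ by $v$ and $\omega_1$. The operators

$$
L_+=-\tfrac12\partial_x^2+\tfrac12\lambda^2-3Q^2,\qquad L_-=-\tfrac12\partial_x^2+\tfrac12\lambda^2-Q^2
$$

have kernels spanned by $Q'$ and $Q$, and are invertible on the orthogonal complements [15]. At $\epsilon=0$ the fields can therefore be eliminated successively.

- In scaling I, the projected equation gives the perturbation $u$ of $B$ in terms of $(v,\omega_1)$. Then (8) gives $\tilde C$.
- In scaling II, $\Pi$(12a) gives the perturbation $u$ of $U$. Next, (8) gives $\tilde C$ for $\mathrm{Re}\,\nu>-\alpha$. Finally, the part of (12b) orthogonal to $Q$ gives the perturbation $w$ of $W$.

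Two scalar equations for $(v,\omega_1)$ remain. These steps are the linearized form of Secs. IV B and IV C. The only further operations used there were a change of variables to $(l,v)$ and the substitution of the amplitude equation into the wave-number equation. The determinant is thus a nonzero constant times $\Delta(\nu)$.

In particular, $\mathcal P_0(0)$ is invertible, and the implicit function theorem yields the pulse. It differs from its limit by $O(\epsilon)$ in scaling I. In scaling II, $(U,W,C,V,\omega)$ differs from its limit by $O(\epsilon^2)$.

The same elimination works for small $\epsilon$, uniformly on compact subsets of $\mathrm{Re}\,\nu>-\alpha$. It gives an analytic function whose zeros are the eigenvalues, counted with multiplicity. This function converges to a constant multiple of $\Delta$, together with its derivatives in $\nu$ and in the coefficients. Zeros, zero-free compact sets and simple transversal crossings therefore persist.

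The next two steps show that there is no eigenvalue with $\mathrm{Re}\,\nu\ge0$ and $|\nu|\geq\nu_1$, for a suitable fixed $\nu_1$.

### 3. The range $|\nu|\ge\nu_1$, $|\mu|\le r$

Put $\varrho=\epsilon+r+1/\nu_1$.

*Scaling I.* Let $n=\|u\|_{H^2}+|v|+|\omega_1|$. Equation (8) gives $\|\tilde C\|\lesssim n$. The projected equation then shows that $(u,v,\omega_1)$ lies within $O(\varrho n)$ of the tangent plane of the soliton family parametrized by $(\lambda,q)$.

The linearized conditions (9) give $|(B,u)|+|(iB',u)|\lesssim n/|\nu|$. These two quantities are proportional to the variations of $2\lambda$ and $2\lambda q$, which are regular coordinates on the family. Hence $n\lesssim\varrho n$.

*Scaling II.* Let $n=\|u\|_{H^2}+|\omega_1|+(\|w\|_{H^2}+|v|)/|\nu|$. The symbol of the operator inverted in (18) has modulus $\gtrsim|\nu|$, so $\|\tilde C\|\lesssim n$. The three linearized equations give

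$$
\Pi(L_+u+\omega_1Q)=O(\varrho n),\qquad u=L_-\frac w\nu+\frac v\nu Q'+O(\varrho n),\qquad\Big(Q',\frac w\nu\Big)=O(\varrho n).
$$

The first relation uses $\epsilon^2|\nu|^2\le r^2$. The second is (12b) divided by $\nu$, and the third is (12c) divided by $\nu^2$.

By the first relation, $u=\omega_1\partial_\omega Q+O(\varrho n)$. By the second, $(Q,u)=O(\varrho n)$. Since $(Q,\partial_\omega Q)\ne0$, both $u$ and $\omega_1$ are $O(\varrho n)$.

Now $L_-(xQ)=-Q'$, so the second relation gives $w/\nu=(v/\nu)xQ+O(\varrho n)$. Since $(Q',xQ)\ne0$, the third forces $v/\nu=O(\varrho n)$. Again $n\lesssim\varrho n$.

Fix $r$ small and $\nu_1$ large. For small $\epsilon$ it follows in both scalings that $n=0$, so this range contains no eigenvalue.

### 4. The range $|\mu|\ge r$

For $\mu\ne0$, the terms containing $v$ and $\omega_1$ can be removed by adding symmetry modes. Condition (A1) ensures that the resulting eigenfunction is nonzero.

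Let $u$ now denote the full perturbation of $B$. It is regarded as a two-component vector, and the space is complexified. For $\mathrm{Re}\,\mu\ge0$, equation (8) gives $\|\tilde C\|\lesssim\|Bu\|$ in both scalings. In unscaled variables the eigenvalue problem is

$$
\mu u=\mathcal J\mathcal Hu+\epsilon(d\partial_x^2+a)u+\epsilon\mathcal Ku .
$$

Here $\mathcal J$ is the skew matrix representing multiplication by $-i$, and

$$
\mathcal Hu=-\tfrac12u''+i(V-s)u'+\omega u-2|B|^2u-B^2\bar u
$$

is symmetric. The remaining terms satisfy $\|\mathcal Ku\|\lesssim\|\chi u\|$, with $\chi=|B|+|C|$.

Take the Hermitian product with $\mathcal Hu$. The term containing $\mathcal J$ has zero real part, so

$$
\mathrm{Re}\,\mu\;(\mathcal Hu,u)=\epsilon\,\mathrm{Re}\big(\mathcal Hu,\;(d\partial_x^2+a)u+\mathcal Ku\big). \tag{A2}
$$

Because $2\omega-(V-s)^2\to\lambda^2>0$, the constant-coefficient part of $\mathcal H$ has a symbol bounded below by a positive multiple of $1+k^2$. The symbol of $d\partial_x^2+a$ is $-(dk^2+|a|)$. Hence there are constants $c_0,c_1>0$ with

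$$
(\mathcal Hu,u)\ge c_0\|u\|_{H^1}^2-c_1\|\chi u\|^2,
$$

$$
\mathrm{Re}\big(\mathcal Hu,(d\partial_x^2+a)u+\mathcal Ku\big)\le-c_0\|u\|_{H^2}^2+c_1\|\chi u\|^2 .
$$

Inserting these in (A2) and dividing by $\mathrm{Re}\,\mu+\epsilon$ gives

$$
\|u\|_{H^1}\lesssim\|\chi u\| . \tag{A3}
$$

Suppose such eigenvalues exist along a sequence $\epsilon\to0$, and normalize $\|u\|_{H^1}=1$. The functions $\chi$ converge uniformly to a function that vanishes at infinity. By (A3) and local compactness, a subsequence of the $u$ has a nonzero weak limit.

The equation bounds $|\mu|\,\|u\|_{H^{-1}}$, so $\mu$ stays bounded along this subsequence. The limit is therefore an $L^2$ eigenfunction of the linearized cubic Schrödinger equation with eigenvalue $\mu\ne0$.

It is known that no such eigenfunction exists. The following short argument uses the factorization of Chang, Gustafson, Nakanishi and Tsai [16], in the form employed by Martel [17]. Remove the factor $e^{iqx}$, scale to $\lambda=1$, and set $S=\partial_x+\tanh x$. Then

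$$
S^2L_+L_-=\tfrac14(1-\partial_x^2)^2S^2 .
$$

The two components of the eigenfunction satisfy $\mu u_1=L_-u_2$ and $\mu u_2=-L_+u_1$. Thus $(1-\partial_x^2)^2S^2u_2=-4\mu^2S^2u_2$.

This constant-coefficient equation has no nonzero $L^2$ solution, so $S^2u_2=0$. Hence $u_2$ is a combination of $Q$ and $xQ$, both of which are annihilated by $L_+L_-$. It follows that $u_2=0$ and then $u_1=0$, a contradiction. This proves Theorem 1. ∎

## Appendix B: Characteristic Function of the Resting Pulse

Take $\lambda=1$, $V=0$ and $\delta=0$, so that $f_rC=\eta\rho'$. Let $E=(\nu+\alpha)^{-1}$ and $\phi=\partial_\lambda\rho'=3\rho'+x\rho''$. By (18),

$$
f_r\tilde C=\eta E\,(v\rho''+\alpha l\phi).
$$

The first term is even and the second is odd.

The required averages follow from the substitution $y=\tanh x$ and from $\int x^2\rho'^2dx=4\pi^2/45$. With $j=4\pi^2/45-2/3$, they are:

| $F$ | $y$ | $x$ | $y^3$ |
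|---|---|---|---|
| $\langle F\rho'\rangle$ | $-4/15$ | $-1/3$ | $-4/35$ |
| $\langle F\phi\rangle$ | $-2/3$ | $-2/3-j/2$ | $-2/9$ |

In addition, $\langle\rho''\rangle=-8/15$ and $\langle\rho\rho''\rangle-\langle\rho\rangle\langle\rho''\rangle=-16/63$.

For general $\lambda$,

$$
\langle x\rho'\rangle=-\tfrac13\lambda^2,\qquad \langle m\rho'\rangle=-\lambda^2\big(\tfrac45+\tfrac2{15}\sigma-\tfrac8{21}\tau\big),
$$

where $\tau\propto\lambda^2$. At $\lambda=1$, using (19), define

$$
F_1\equiv\frac{d}{d\lambda}\langle m\rho'\rangle=\frac1d\Big[\frac4{35}(c-11d)+\frac\Gamma7\Big],\qquad
F_2\equiv\langle m\phi\rangle=-2-\sigma j+\tau\Big(2j+\frac29\Big).
$$

The linearized amplitude equation is

$$
(\nu+\Gamma)l=-\tfrac{16}{15}\eta Ev . \tag{B1}
$$

The terms in (16b) vary as follows.

- The variation of $f_r\langle mC\rangle$ is $\eta l(F_1-\nu EF_2)$.
- The variation of $f_r\langle xC\rangle$ is $\eta l\big[-\frac23+\nu E(\frac23+\frac j2)\big]$.
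- The variation of $\langle g\rangle$ is $\nu l/2$, so $-4f_r\langle g\rangle\langle xC\rangle$ contributes $\frac23\eta\nu l$.
- Since $f_rJ_C=\eta\rho^2$, an integration by parts gives the variation of $f_r^2\mathcal Q$ as $-2\eta^2Ev\big(\langle\rho\rho''\rangle-\langle\rho\rangle\langle\rho''\rangle\big)=\frac{32}{63}\eta^2Ev$.

With $q=V-s-2f_r\langle xC\rangle$, the wave-number equation becomes

$$
\Big(\nu+\beta-\frac{32}{63}\eta^2E\Big)v=\eta l\Big[\beta(F_1-\nu EF_2)-\frac23\nu+\Big(\frac43+j\Big)\nu^2E\Big]. \tag{B2}
$$

The determinant of (B1) and (B2), multiplied by $(\nu+\alpha)^2$, is (22), with

$$
e_2=\frac{16}{15}\Big(j+\frac23\Big)-\frac{32}{63},\qquad e_0=\alpha\Big(\frac{16}{15}\beta F_1-\frac{32}{63}\Gamma\Big),
$$

$$
e_1=\frac{16}{15}\Big[\beta(F_1-F_2)-\frac23\alpha\Big]-\frac{32}{63}(\Gamma+\alpha).
$$

Substituting $\beta=4d/3$ and (19) gives the values stated in Sec. V B.

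Finally, let $\delta>0$. For smooth, rapidly decaying $F$,

$$
(\nu+\alpha-\delta\partial_x^2)^{-1}F-EF=O(\delta|E|^2)
$$

in $H^1$, uniformly for $\mathrm{Re}\,\nu\ge-\alpha/2$. The steady profile $C$ also changes by $O(\delta)$. Hence $\Delta$ and its $\eta$-derivative change by $O(\delta)(1+|\nu|)$ for bounded $\eta$, while $\Delta\sim\nu^2$ for large $|\nu|$. Both the stability below threshold and the simple transversal crossing therefore persist for small $\delta$.
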